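\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\allowdisplaybreaks

\begin{document}
\title[Private everlasting prediction]{Nearly linear Vapnik Cervonenkis bounds\\
for private everlasting prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every class of VC dimension $d$ has a private everlasting
predictor trained on $\widetilde O\bigl(d/(\alpha\eps^2)\bigr)$ examples.
The best previous bound was quadratic in $d$. This answers, up to logarithmic
factors, a question of Naor, Nissim, Stemmer and Yan. The proof uses an
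exchangeable penalty on a shadow sample to bound the mean square influence
of each example independently of $d$. The agnostic case is also covered.
\end{abstract}
\maketitle

\section{Description of the problem}

Consider a family $\C F$ of functions from a space $\C X$ to $\{0,1\}$, of VC
dimension at most $d$, where $d\geq 1$. By Sauer's lemma it induces at most
$(n+1)^d$ labelings on any $n$ points. Let $Q$ be an unknown distribution on
$\C X\times\{0,1\}$, let $P$ be its marginal on $\C X$, and put
$$
R(f)=Q\bigl[f(x)\neq y\bigr].
$$
We call $Q$ \emph{realizable} when $R(f)=0$ for some $f\in\C F$. The integral
of $g$ with respect to $P$ is written $P(g)$. Questions of measurability are
left aside; none arises when $\C F$ is countable.

An \emph{everlasting predictor} is a randomized algorithm which is first given
$N$ labeled examples. Then, in each round $t=1,2,\dots$, it chooses a function
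$\hat f_t:\C X\to\{0,1\}$, receives a query $q_t\in\C X$, and answers
$\hat f_t(q_t)$. It never receives another label. Naor, Nissim, Stemmer and Yan
\cite{NNSY} introduced the two following requirements, the first one for
realizable distributions.

\begin{dfn}
The predictor is $(\alpha,\beta)$-accurate for $Q$ if, when the examples are
drawn from $Q$ and the queries from $P$, all independently, then with
probability at least $1-\beta$,
$$
R(\hat f_t)\leq\inf_{f\in\C F}R(f)+\alpha\qquad\text{for all }t\geq1.
$$
\end{dfn}

Two distributions $M_0$ and $M_1$ will be called $(\eps,\delta)$-\emph{close}
when $M_0(E)\leq e^{\eps}M_1(E)+\delta$ and $M_1(E)\leq e^{\eps}M_0(E)+\delta$
for every event $E$.

\begin{dfn}
\label{dfnPriv}
An adversary supplies two arbitrary training samples and then, adaptively, two
queries $q_t^0,q_t^1$ in each round. In the whole interaction it is allowed at
most one discrepancy between its two inputs, either in one example or in one
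query. In world $\iota\in\{0,1\}$ the predictor is run on input $\iota$. The
\emph{view} of the adversary consists of its own coins and of the answers given
in the rounds where $q_t^0=q_t^1$. The predictor is $(\eps,\delta)$-private if,
for every adversary and every finite number of rounds, the distributions of
the view in the two worlds are $(\eps,\delta)$-close.
\end{dfn}

Some VC classes, such as the thresholds on the real line, cannot be learnt
privately at all \cite{ALMM}. It is therefore remarkable that the following
holds.

\begin{thm}[\cite{NNSY}]
\label{thOld}
For fixed $\alpha,\beta,\eps,\delta$, there is an $(\eps,\delta)$-private
everlasting predictor which is $(\alpha,\beta)$-accurate for all realizable
distributions and uses $N=O(d^2\operatorname{polylog}d)$ examples.
\end{thm}

The authors of \cite{NNSY} ask whether $N$ can be made linear in $d$. To our
knowledge, theorem \ref{thOld} has been improved only for particular classes
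\cite{Stemmer}. When the queries need not be protected, the best known
dependence on $d$ for an unbounded number of queries is $d^{3/2}$, due to Nandi
and Bassily \cite{NB}, who build on \cite{BTT}. Yan \cite{Yan} recently
treated queries that are not drawn from $P$, with a higher power of $d$, and
also raised the question of lowering $d^{3/2}$ to $d$. Nearly linear bounds
were known for a single query \cite{DF,LWY} and for queries all given in
advance \cite{BNS}. Our result is the following.

\begin{thm}
\label{thMain}
There is a universal constant $C$ such that, for any $\C F$ as above and any
$\alpha,\beta,\eps,\delta\in(0,1/2]$, some $(\eps,\delta)$-private everlasting
predictor is $(\alpha,\beta)$-accurate for all realizable distributions and uses
$$
N\leq\frac{C\,d}{\alpha\,\eps^2}\,
\log^{12}\Bigl(\frac{d}{\alpha\beta\eps\delta}\Bigr)
$$
examples. With $C\bigl[d+\log(\beta^{-1})\bigr]/\alpha^2$ more examples, it is
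$(\alpha,\beta)$-accurate for all distributions.
\end{thm}

The dependence on $d$ and $\alpha$ is optimal up to logarithmic factors, since
even without privacy $\hat f_1$ requires of order $d/\alpha$ examples in the
realizable case and $d/\alpha^2$ in general \cite{AB}. We make no claim of
optimality in $\eps$: the lower bound of \cite{DF} is of order
$d/(\alpha\eps)$. The predictor is not computationally efficient, and we have
not tried to optimize the constants or the power of the logarithm.

We shall follow one example through the paper, in which
$\alpha,\beta,\eps,\delta$ are fixed, $d$ is large, and $\approx$ ignores
logarithmic factors. In \cite{NNSY}, $n$ examples are split into groups of size
$b\approx d$, and each group trains one voter. A single example may move the
average vote by $b/n$ on a set of constant probability. The squares of these
displacements add up along the queries, so that $m\approx n^2/d^2$ queries can
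be answered privately. These queries are then relabeled and become the next
training sample. To go on forever one needs $m\geq n$, that is $n\gtrsim d^2$.
We will build an accurate rule for which the mean square displacement is
$(b/n)^2/b$ instead of $(b/n)^2$. This gives $m\approx n^2/d$.

The idea comes from Catoni's proof of VC bounds \cite{Catoni}. There, the
sample is completed by a shadow sample of arbitrary size. The prior may depend
on all the points, as long as it does so in an exchangeable way. Inequalities
are proved by averaging over circular permutations, and the shadow sample is
integrated out afterwards. Here the role of the prior is played by a quadratic
penalty on the shadow sample, and the query is treated as one more shadow
point. Deleting an example then changes the fitted values by a bounded total
amount, which exchangeability spreads evenly over the shadow points.

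We begin with this transductive statement and make it inductive in section
\ref{secInd}. Section \ref{secSens} turns it into a privacy guarantee valid for
all inputs, over a finite number of rounds. Section \ref{secEver} removes the
limit on the number of rounds.

\section{The transductive setting}

Let $\C G$ be the set of finite convex combinations of elements of $\C F$.
Let $A$ be a finite family of labeled points and $U$ a finite family of
unlabeled points, the shadow sample. Sums over families count repetitions.
Let $g_{A,U}$ be a minimizer over $\C G$ of
$$
\Phi_{A,U}(g)=\sum_{(x,y)\in A}\lvert g(x)-y\rvert+\frac18\sum_{u\in U}g(u)^2 .
$$
The restrictions of $\C G$ to the points involved form a polytope, so that the
minimum is reached. Since $y\in\{0,1\}$ and $0\leq g\leq1$, the first sum is
affine in $g$. The second one is strictly convex in the values of $g$ on $U$.
Thus the values of $g_{A,U}$ on $U$ are uniquely determined, and they do not
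depend on the order in which $U$ is listed. Put
$$
\Gamma(A,U)=\max_{f,f'\in\C F}\Bigl\{\sum_{u\in U}\lvert f-f'\rvert(u)
-2\sum_{(x,y)\in A}\lvert f-f'\rvert(x)\Bigr\}.
$$
This quantity ignores the labels, and cannot decrease when points are added
to $U$.

\begin{thm}
\label{thTrans}
If $(A',U')$ is obtained from $(A,U)$ by deleting one element, labeled or not,
then
\begin{equation}
\label{eqInfl}
\sum_{u\in U'}\bigl[g_{A,U}(u)-g_{A',U'}(u)\bigr]^2\leq4 .
\end{equation}
If the labels of $A$ are given by some $f\in\C F$, then
\begin{equation}
\label{eqErr}
\sum_{u\in U}\lvert g_{A,U}(u)-f(u)\rvert\leq2\,\Gamma(A,U).
\end{equation}
\end{thm}

In our example, with $A$ and $U$ of the same size, lemma \ref{lemGamma} below
gives $\Gamma\lesssim d$. The rule may thus be wrong on about $d$ shadow
points, like any consistent rule, whereas the bound \eqref{eqInfl} on the
effect of one example is free of $d$.

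\begin{proof}
The first part is the strong convexity argument of Bousquet and Elisseeff
\cite{BE}. Write $g,g'$ for the two minimizers and $\Phi,\Phi'$ for the two
criteria. These are quadratic, and their derivatives at their minimizers are
non negative in every direction pointing into $\C G$. Hence both
$\Phi(g')-\Phi(g)$ and $\Phi'(g)-\Phi'(g')$ are at least
$\frac18\sum_{u\in U'}(g-g')^2(u)$. Their sum is
$(\Phi-\Phi')(g')-(\Phi-\Phi')(g)$, which is at most $1$ because
$0\leq\Phi-\Phi'\leq1$. This proves \eqref{eqInfl}.

For the second part, let $e_A$ and $e_U$ be the sums of $\lvert g-f\rvert$ over
the points of $A$ and of $U$. From $\Phi(g)\leq\Phi(f)$ and
$f^2-g^2\leq2\lvert f-g\rvert$ we get $e_A\leq e_U/4$. As $\lvert g-f\rvert$ is
affine in $g\in\C G$, we also have $e_U-2e_A\leq\Gamma(A,U)$. Therefore
$e_U/2\leq\Gamma(A,U)$.
\end{proof}

The next lemma and its corollary are variants of the bounds of \cite{Catoni}.

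\begin{lemma}
\label{lemGamma}
If $A$ and $U$ have $b$ points each, and these $2b$ points are independent with
distribution $P$, then
$$
\EE\exp\bigl[\Gamma(A,U)/4\bigr]\leq(2b+1)^{2d}.
$$
\end{lemma}

\begin{proof}
Number the points of $A$ from $1$ to $b$ and those of $U$ from $b+1$ to $2b$.
The functions $\lvert f-f'\rvert$ induce on them at most $(2b+1)^{2d}$ patterns
$\chi\in\{0,1\}^{2b}$, and
$$
\exp(\Gamma/4)\leq\sum_{\chi}\prod_{i=1}^b
\exp\bigl(\tfrac14\chi_{b+i}-\tfrac12\chi_i\bigr).
$$
Exchanging the points $i$ and $b+i$ preserves their joint distribution, and acts
in the same way on the patterns. Under the expectation we may therefore average
the $i$th factor over this exchange, for each $i$. The averaged factor is $1$,
$(e^{1/4}+e^{-1/2})/2$ or $e^{-1/4}$, and is in all cases at most $1$.
\end{proof}

\begin{cor}
\label{corVC}
Let $x_1,\dots,x_n$ be independent with distribution $P$, and let
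$e^L\geq3n$. With probability at least $1-e^{-L}$, for all $f,f'\in\C F$,
$$
n\,P(f\neq f')\leq2\sum_{i=1}^n\lvert f-f'\rvert(x_i)+12\,dL .
$$
\end{cor}

\begin{proof}
Take $b=n$ in the lemma and integrate with respect to $U$. By Jensen's
inequality, the lemma remains true with the sum over $U$ replaced by
$nP(f\neq f')$ in the definition of $\Gamma$. By Markov's inequality, this
modified $\Gamma$ exceeds $4(2dL+L)$ with probability at most $e^{-L}$.
\end{proof}

\section{The inductive setting}
\label{secInd}

To predict at a new point $x$, we add it to the shadow sample and put
$$
\psi(A,U;x)=g_{A,\,U+x}(x).
$$
The test point is treated in the same symmetric way in \cite{HLW} and
\cite{FW}. Theorem \ref{thTrans} controls $\psi$ in expectation. To obtain
exponential deviation bounds, we will average over the size of the shadow
sample.

From now on a \emph{sample} is a family $Z=(z_i)_{i=1}^{2n}$ of \emph{items},
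where $z_i=(x_i,y_i)$ for $i\leq n$ and $z_i=x_i$ for $i>n$.

\begin{dfn}
A random sample $Z$ is \emph{regular with target $f$}, where $f$ is a random
element of $\C F$, when $x_1,\dots,x_{2n}$ are independent with distribution
$P$, when $y_i=f(x_i)$ for $i\leq n$, and when $(x_i)_{i>n}$ is independent of
$(x_1,\dots,x_n,f)$.
\end{dfn}

Note that $f$ may depend on $x_1,\dots,x_n$.

Fix an integer $b\leq n$ and put $p=b/n$. Draw, independently and uniformly, a
subset $I$ of $\{1,\dots,n\}$ of size $b$, an ordering $\pi_1,\dots,\pi_n$ of
$\{n+1,\dots,2n\}$, and an integer $s\in\{0,\dots,b-1\}$. Let $\EE_*$ be the
expectation with respect to $(I,\pi,s)$ alone. For any set
$D\subset\{1,\dots,2n\}$ of deleted indices, let
$$
g^D(x)=\EE_*\Bigl[\psi\bigl((z_i)_{i\in I\setminus D},\,
(z_i)_{i\in\{\pi_1,\dots,\pi_s\}\setminus D};\,x\bigr)\Bigr].
$$
Each index belongs to $B=I\cup\{\pi_1,\dots,\pi_b\}$ with probability $p$.
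Thus, for every sample,
\begin{equation}
\label{eqBasic}
g^D\text{ does not depend on }(z_i)_{i\in D},\qquad
\lvert g^D-g^{D'}\rvert\leq p\,\lvert D\mathbin{\triangle}D'\rvert .
\end{equation}

\begin{thm}
\label{thInd}
Let $Z$ be regular with target $f$. Let $K\geq1$ be an integer, and assume that
$n\geq b+2K$ and $e^L\geq3n$. With probability at least $1-3e^{-L}$,
\begin{equation}
\label{eqRisk}
P\bigl(\lvert g^{\varnothing}-f\rvert\bigr)\leq\frac{100\,dL^2}{b},
\end{equation}
and, for every $D$ with $\lvert D\rvert<2K$ and every $i\notin D$,
\begin{equation}
\label{eqStab}
P\Bigl[\bigl(g^D-g^{D\cup\{i\}}\bigr)^2\Bigr]\leq\frac{30\,KL\,p^2}{b}.
\end{equation}
\end{thm}

In our example, $b\approx d$ makes \eqref{eqRisk} small, and \eqref{eqStab} is
then the announced mean square displacement $(b/n)^2/b\approx d/n^2$.

The proof rests on a lemma which combines a forward and a backward martingale.
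This argument is due to Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy
\cite{ACSZ}. We need it in exponential form.

\begin{lemma}
\label{lemMart}
Let $v_1,\dots,v_b$ be independent with distribution $P$. Let
$\varphi(U;x)\in[0,1]$ be a function of a finite family $U$ and of a point $x$,
which does not depend on the order of $U$. Put
$$
W=\sum_{r=1}^bP\bigl[\varphi\bigl((v_l)_{l<r};\cdot\bigr)\bigr],\qquad
M_r=\sum_{j=1}^r\varphi\bigl((v_l)_{l\leq r,\,l\neq j};v_j\bigr).
$$
Then
$$
\EE\exp\Bigl(\frac W4-\sum_{r=1}^b\frac{M_r}{r}\Bigr)\leq1 .
$$
\end{lemma}

\begin{proof}
Let $\ell_r=\varphi\bigl((v_l)_{l<r};v_r\bigr)$. On $[0,1]$ we have
$e^{-\ell}\leq1-\ell/2$. Integrating successively with respect to
$v_b,\dots,v_1$ gives
$$
\EE\exp\Bigl(\frac W2-\sum_r\ell_r\Bigr)\leq1 .
$$
On $[0,1]$ we also have $e^{\ell}\leq1+2\ell$. The average of $\ell_r$ over the
$r$ circular permutations of $v_1,\dots,v_r$ is $M_r/r$, and $M_r$ is invariant
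under them. So the average of $X_r=\exp(\ell_r-2M_r/r)$ is at most $1$. These
permutations leave $X_{r+1},\dots,X_b$ unchanged, whence
$\EE(X_r\cdots X_b)\leq\EE(X_{r+1}\cdots X_b)$. By induction,
$$
\EE\exp\Bigl(\sum_r\ell_r-2\sum_r\frac{M_r}{r}\Bigr)\leq1 .
$$
The Cauchy--Schwarz inequality combines these two bounds into the stated one.
\end{proof}

\begin{proof}[Proof of theorem \ref{thInd}]
Note that $\sum_{r\leq b}r^{-1}\leq\log(eb)\leq L$.

We start with \eqref{eqRisk}. Fix $I$ and $\pi$, and put $A=(z_i)_{i\in I}$,
$v_r=x_{\pi_r}$ and $\Gamma=\Gamma\bigl(A,(v_r)_{r\leq b}\bigr)$. Conditionally
on $(x_1,\dots,x_n,f)$, apply lemma \ref{lemMart} to
$\varphi(U;x)=\lvert\psi(A,U;x)-f(x)\rvert$. All the terms of $M_r$ are computed
from the same shadow sample $(v_1,\dots,v_r)$, so that $M_r\leq2\Gamma$ by
\eqref{eqErr}. Hence $\EE\exp(W/4-2L\Gamma)\leq1$. Lemma \ref{lemGamma} gives
$\EE\exp(\Gamma/4)\leq e^{2dL}$. By Jensen's inequality, both bounds still hold
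with $W$ and $\Gamma$ replaced by $\EE_*W$ and $\EE_*\Gamma$. Thus, with
probability at least $1-2e^{-L}$,
$$
\EE_*\Gamma\leq12\,dL\qquad\text{and}\qquad
\EE_*W\leq8L\,\EE_*\Gamma+4L\leq100\,dL^2 .
$$
Since $P(\lvert g^{\varnothing}-f\rvert)\leq\EE_*W/b$, this gives \eqref{eqRisk}.

Now fix $D$ and $i$. Let $h_s$ be the difference of the two functions $\psi$
which appear in the definitions of $g^D$ and $g^{D\cup\{i\}}$. It vanishes
unless $i\in B$, and this event is independent of $s$. By Jensen's inequality,
\begin{equation}
\label{eqJensen}
P\Bigl[\bigl(g^D-g^{D\cup\{i\}}\bigr)^2\Bigr]\leq
\frac{p^2}{b}\,\EE_*\Bigl[\,\sum_{s=0}^{b-1}P(h_s^2)\Bigm|i\in B\Bigr].
\end{equation}
Fix $I$ and $\pi$ such that $i\in B$. Let $A'$ consist of the labeled items
with index in $I\setminus(D\cup\{i\})$. Let $v_1,\dots,v_b$ be the first $b$
terms of the sequence $x_{\pi_1},x_{\pi_2},\dots$ once the indices of
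$D\cup\{i\}$ have been skipped. Put
$$
\varphi(U;x)=
\begin{cases}
\bigl[\psi(A'+z_i,U;x)-\psi(A',U;x)\bigr]^2,& i\leq n,\\
\bigl[\psi(A',U+z_i;x)-\psi(A',U;x)\bigr]^2,& i>n.
\end{cases}
$$
Conditionally on the labeled items and on $z_i$, the $v_r$ are independent with
distribution $P$, and $M_r\leq4$ by \eqref{eqInfl}. Lemma \ref{lemMart} gives
$\EE\exp(W/4)\leq e^{4L}$.

Let $r(s)$ be the number of indices among $\pi_1,\dots,\pi_s$ which are not
skipped. Then $h_s^2$ is either $0$ or
$\varphi\bigl((v_l)_{l\leq r(s)};\cdot\bigr)$. Moreover $r(s)=r(s-1)+1$ except
for at most $\lvert D\rvert+1\leq2K$ values of $s$. Therefore
$$
\sum_{s=0}^{b-1}P(h_s^2)\leq2K+W .
$$
By the inequalities of Jensen and Markov,
$\EE_*(W\mid i\in B)\leq16L+4(2K+1)L$ outside an event of probability at most
$e^{-(2K+1)L}$. There are at most $(2n+1)^{2K}\leq e^{2KL}$ pairs $(D,i)$, and
$2K+20L+8KL\leq30KL$. A union bound and \eqref{eqJensen} show that
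\eqref{eqStab} holds for all pairs with probability at least $1-e^{-L}$.
\end{proof}

\section{Control of the sensitivity}
\label{secSens}

Theorem \ref{thInd} concerns typical samples and typical queries, whereas
privacy must hold for all of them. A known remedy is to examine the subsamples
obtained by deleting a few items, and to check privately that they give similar
results; see \cite{BHS,LRSS,AAS}. In our case the answers are due before the
later queries are known, so that we cannot tell in advance which subsamples
will behave well. We shall put exponential weights on the subsamples and update
them along the way.

Let $\eps\in(0,1/2]$, and let $n,b,m,L$ be positive integers such that
\begin{equation}
\label{eqCond}
e^L\geq\max\{3n,\,m+1\},\qquad n^2\geq10^{19}L^{10}\,b\,(m+b/\eps).
\end{equation}
Put
$$
K=50L,\qquad\rho=4Kp,\qquad\gamma=10^{-10}L^{-6},\qquad
\sigma=\frac1{16\sqrt L}.
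$$
From \eqref{eqCond} we get $n\geq b+2K$ and
$\rho^2=4\cdot10^4L^2b^2/n^2\leq\eps\gamma$.

Let $\C D$ be the collection of subsets of $\{1,\dots,2n\}$ of size at most
$2K$, and $\C D_0$ that of the subsets of size at most $K$. We have
$\lvert\C D\rvert\leq e^{2KL}$ and $\lvert\C D_0\rvert\leq e^{KL}$. By
\eqref{eqBasic}, $\lvert g^D-g^{D'}\rvert\leq\rho$ for $D,D'\in\C D$. Given a
sample $Z$ and queries $q_1,\dots,q_m$, define for $0\leq t\leq m$ and
$D,D'\in\C D$
\begin{align*}
V_t(D,D')&=\sum_{l=1}^t\bigl(g^D-g^{D'}\bigr)^2(q_l),\\
\Delta_t(D)&=\gamma^{-1}\max\bigl\{V_t(D',D''):D',D''\in\C D,\
D\subset D'\cap D''\bigr\},\\
\kappa_t&=\min_{D\in\C D}\bigl\{\lvert D\rvert+\Delta_t(D)\bigr\}.
\end{align*}
The quantity $\Delta_t(D)$ is non decreasing in $t$ and non increasing in $D$.
It vanishes when $\lvert D\rvert=2K$, so that $\kappa_t\leq2K$. For
$1\leq t\leq m$ and $D\in\C D_0$, let
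$$
S_t=\sum_{D\in\C D_0}e^{-\Delta_{t-1}(D)},\qquad
w_t(D)=\frac{e^{-\Delta_{t-1}(D)}}{S_t},\qquad
G_t=\sum_{D\in\C D_0}w_t(D)\,g^D .
$$

\begin{dfn}
\label{dfnPhase}
A \emph{phase} of length $m$ on the sample $Z$ is the following procedure. Draw
independently $\nu_0,\dots,\nu_m$ with density $e^{-\lvert\nu\rvert/6}/12$ and
standard Gaussian variables $\xi_1,\dots,\xi_m$. Let $\tau$ be the first
$t\in\{1,\dots,m\}$ such that
$$
\kappa_{t-1}+\nu_t\geq K/2+\nu_0,
$$
and let $\tau=m+1$ if there is none. In round $t\leq m$, use
$$
\hat f_t(x)=
\begin{cases}
\mathbf 1\bigl[G_t(x)+\sigma\xi_t\geq1/2\bigr],&t<\tau,\\
0,&t\geq\tau.
\end{cases}
$$
\end{dfn}

The function $\hat f_t$ depends only on the queries preceding $q_t$, as it
should. The stopping rule is the usual sparse vector test \cite{DR}.

\begin{thm}
\label{thPhase}
Assume \eqref{eqCond}, and let an adversary interact with a phase as in
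definition \ref{dfnPriv}.
\begin{enumerate}
\item If the discrepancy is in one item of $Z$, the two views are
$(1,2e^{-L})$-close.
\item If $Z$ is the same in both worlds, the two views are
$(\eps,2e^{-L})$-close.
\end{enumerate}
Moreover, if $Z$ is regular with target $f$, and the queries are drawn from $P$
independently of each other and of $(Z,f)$, then with probability at least
$1-6e^{-L}$,
\begin{equation}
\label{eqPhaseAcc}
P(\hat f_t\neq f)\leq\frac{400\,dL^2}{b},\qquad t=1,\dots,m.
\end{equation}
\end{thm}

In our example, \eqref{eqCond} allows $m\approx n^2/d$ as soon as $n$ exceeds
$d$ by a polylogarithmic factor. A phase can then be much longer than its
sample.

We first prove two deterministic lemmas.

\begin{lemma}
\label{lemWeights}
Let $1\leq T\leq m$, and let $D_*\in\C D_0$ satisfy $\Delta_{T-1}(D_*)\leq K$.
Then
$$
\sum_{t=1}^T\sum_{D\in\C D_0}w_t(D)\bigl(g^D-g^{D_*}\bigr)^2(q_t)
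\leq28\,\gamma K^2L^2 .
$$
\end{lemma}

\begin{proof}
We have $e^{KL}\geq S_1\geq\dots\geq S_T\geq e^{-K}$. Since $\Delta_t(D)$ is
non decreasing in $t$,
$$
w_{t+1}(D)-w_t(D)\leq w_{t+1}(D)\bigl(1-S_{t+1}/S_t\bigr),
$$
and the right-hand side is non negative. Summing over $t$ and $D$, we get
\begin{equation}
\label{eqMax}
\sum_{D\in\C D_0}\max_{t\leq T}w_t(D)
\leq1+\sum_{t<T}\Bigl(1-\frac{S_{t+1}}{S_t}\Bigr)
\leq1+\log\frac{S_1}{S_T}\leq3KL .
\end{equation}

Consider first the pairs $(t,D)$ such that $\Delta_{t-1}(D)>3KL$. Their total
weight is at most $m\,e^{KL}e^{K-3KL}\leq1$. They contribute at most
$\rho^2\leq\gamma$ to the sum.

For a given $D$, the remaining values of $t$ form an interval
$\{1,\dots,t_D\}$, with $t_D\leq T$. As $D\cup D_*\in\C D$, we have for every $t$
$$
V_t(D,D_*)\leq2V_t(D,D\cup D_*)+2V_t(D\cup D_*,D_*)
\leq2\gamma\bigl[\Delta_t(D)+\Delta_t(D_*)\bigr].
$$
Taking $t=t_D-1$ and adding the last term gives
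$$
V_{t_D}(D,D_*)\leq2\gamma(3KL+K)+\rho^2\leq9\gamma KL .
$$
By \eqref{eqMax}, the remaining pairs contribute at most $27\gamma K^2L^2$.
\end{proof}

\begin{lemma}
\label{lemSens}
Consider two inputs, indexed by $0$ and $1$, each made of a sample and of $m$
queries. Assume either that they differ only in one item, and put $a=1$, or
that they differ in at most one query and nowhere else, and put $a=\eps$. Then
$\lvert\kappa_t^0-\kappa_t^1\rvert\leq a$ for all $t$. Moreover, if
$1\leq T\leq m$ and $\kappa^0_{T-1}\leq K-1$, then
$$
\sum_{t\leq T,\ q_t^0=q_t^1}\bigl(G_t^0-G_t^1\bigr)^2(q_t^0)
\leq448\,a^2\gamma K^2L^2 .
$$
\end{lemma}

\begin{proof}
Assume first that the inputs differ in item $i$. By \eqref{eqBasic}, $g^D$ and
$\Delta_t(D)$ are the same for both inputs whenever $i\in D$. Let $D$ achieve
the minimum in $\kappa_t^0$. If $\lvert D\rvert<2K$, the set $D\cup\{i\}$ shows
that $\kappa_t^1\leq\kappa_t^0+1$. Otherwise $\kappa_t^1\leq2K=\kappa_t^0$. The
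first claim follows by symmetry.

Now let $D$ achieve the minimum in $\kappa^0_{T-1}$, and put $D_*=D\cup\{i\}$.
Lemma \ref{lemWeights} applies to both inputs, with the same function
$g^{D_*}$. By convexity,
$\sum_{t\leq T}(G_t^\iota-g^{D_*})^2(q_t)\leq28\gamma K^2L^2$ for $\iota=0,1$.
The triangle inequality gives the second claim, with the constant $112$.

Assume next that the inputs differ in at most one query. Each $V_t(D,D')$
changes by at most $\rho^2\leq\eps\gamma$. So $\Delta_t(D)$ and $\kappa_t$ change
by at most $\eps$, and
$$
\lvert w_t^1(D)-w_t^0(D)\rvert\leq(e^{2\eps}-1)\,w_t^0(D)\leq4\eps\,w_t^0(D).
$$
Let $D_*$ achieve the minimum in $\kappa^0_{T-1}$. The functions $g^D$ are
common to both inputs, and both families of weights sum to one. Hence
$$
\bigl(G_t^0-G_t^1\bigr)^2
=\Bigl[\sum_D\bigl(w_t^0-w_t^1\bigr)(D)\bigl(g^D-g^{D_*}\bigr)\Bigr]^2
\leq16\eps^2\sum_Dw_t^0(D)\bigl(g^D-g^{D_*}\bigr)^2 .
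$$
It remains to apply lemma \ref{lemWeights} to input $0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thPhase}]
Let $\Omega_0$ be the event that $\lvert\nu_t\rvert\leq12L$ for all $t$. Its
complement has probability at most $(m+1)e^{-2L}\leq e^{-L}$.

We prove (1) and (2) together, with $a=1$ and $a=\eps$ respectively.
Conditioning on its coins, we may assume that the adversary is deterministic.
Let $\mu_t=G_t(q_t)$, except in the round where the two queries differ, in
which we put $\mu_t=0$. Let $Y_t=\mu_t+\sigma\xi_t$. The view is a function of
$\omega=\bigl(\tau,(Y_t)_{t<\tau}\bigr)$, so that it is enough to compare the
two distributions of $\omega$.

For $t<\tau$, the queries of round $t$ in both worlds are functions of
$Y_1,\dots,Y_{t-1}$. Thus $\omega$ determines $\kappa_t^\iota$ and
$\mu_t^\iota$ for $t<\tau$ and $\iota=0,1$, and lemma \ref{lemSens} applies to
them. As the $\nu_t$ are independent of the $\xi_t$, the density of $\omega$ in
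world $\iota$ is
$$
\Pi^\iota(\omega)\prod_{t<\tau}\frac1{\sigma\sqrt{2\pi}}
\exp\Bigl[-\frac{(Y_t-\mu_t^\iota)^2}{2\sigma^2}\Bigr].
$$
Here $\Pi^\iota(\omega)$ is the probability, with respect to the $\nu_t$, that
the stopping rule applied to the fixed numbers $\kappa_t^\iota$ returns the
given value of $\tau$.

Add $a$ to $\nu_0$ and, if $\tau\leq m$, add $2a$ to $\nu_\tau$. Since
$\lvert\kappa_t^0-\kappa_t^1\rvert\leq a$, this translation maps the event
defining $\Pi^0$ into the event defining $\Pi^1$. It changes the density of the
$\nu_t$ by a factor at most $e^{3a/6}$. Hence $\Pi^0\leq e^{a/2}\Pi^1$. In
world $0$, the logarithm of the ratio of the two densities of $\omega$ is
therefore at most
$$
\frac a2+H+\frac v2,\qquad\text{where}\quad
H=\sum_{t<\tau}\frac{\mu_t^0-\mu_t^1}{\sigma}\,\xi_t,\quad
v=\sum_{t<\tau}\frac{(\mu_t^0-\mu_t^1)^2}{\sigma^2}.
$$
On $\Omega_0$, if $T=\tau-1\geq1$, then $\kappa^0_{T-1}<K/2+24L\leq K-1$. So by
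lemma \ref{lemSens}, on $\Omega_0$,
$$
v\leq448\,a^2\gamma K^2L^2\cdot256L\leq\frac{a^2}{32L}.
$$
The event $\{t<\tau\}$ and, on this event, the number $\mu_t^0-\mu_t^1$ are
determined by $\nu_0,\dots,\nu_m$ and $\xi_1,\dots,\xi_{t-1}$. Therefore
$\EE\exp(\lambda H-\lambda^2v/2)=1$ for any real $\lambda$. With
$\lambda=8L/a$, the exponent is at least $L$ on $\Omega_0\cap\{H\geq a/4\}$, so
that this event has probability at most $e^{-L}$. The ratio of the densities is
thus at most $e^a$, outside an event of probability at most $2e^{-L}$ in world
$0$. The two worlds play symmetric roles, and (1) and (2) follow.

We turn to \eqref{eqPhaseAcc}. Condition on a pair $(Z,f)$ for which the
conclusions of theorem \ref{thInd} hold. Any $D,D'\in\C D$ are joined through
$\varnothing$ by at most $4K$ steps of the form \eqref{eqStab}. By the triangle
inequality in $L^2(P)$,
$$
P\bigl[(g^D-g^{D'})^2\bigr]\leq30KL\rho^2/b .
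$$
The terms of $V_m(D,D')/\rho^2$ are independent and lie in $[0,1]$, so that
$$
\EE\exp\bigl[V_m(D,D')/\rho^2\bigr]\leq\exp(60KLm/b).
$$
There are at most $e^{4KL}$ pairs $(D,D')$. With probability at least
$1-e^{-L}$, all of them satisfy
$$
V_m(D,D')\leq\rho^2\Bigl(\frac{60KLm}{b}+4KL+L\Bigr)
\leq1.2\cdot10^8L^4\,\frac{b(m+b)}{n^2}\leq\gamma,
$$
by \eqref{eqCond}. In this case $\kappa_t\leq\Delta_t(\varnothing)\leq1$ for all
$t$. On $\Omega_0$ we then have $\tau=m+1$, because $1+24L<K/2$.

With probability at least $1-me^{-2L}\geq1-e^{-L}$, we also have
$\sigma\lvert\xi_t\rvert\leq1/8$ for all $t$. Finally
$\lvert G_t-g^{\varnothing}\rvert\leq Kp=\rho/4\leq1/8$ by \eqref{eqBasic}. On
the intersection of these events, $\hat f_t(x)\neq f(x)$ implies
$\lvert g^{\varnothing}(x)-f(x)\rvert\geq1/4$. So \eqref{eqPhaseAcc} follows
from \eqref{eqRisk} and Markov's inequality. The excluded events have total
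probability at most $6e^{-L}$.
\end{proof}

\section{Using the queries as a shadow sample}
\label{secEver}

We now chain the phases, following the plan of \cite{NNSY}: a secret subsample
of the queries of one phase is relabeled and serves as the sample of the next.
Subsampling reduces the privacy loss, as in \cite{KLNRS}. The relabeling step
is due to Beimel, Nissim and Stemmer \cite{BNS}; see also \cite{LWY}. It is an
exponential mechanism \cite{MT}, or in the language of \cite{Catoni} a Gibbs
posterior for the exchangeable prior which is uniform on the labelings of a
shadow sample. We give the proofs for the form that we need.

Let $A$ be a labeled family, and let $\err_A(f)$ be the number of errors of $f$
on $A$. To \emph{relabel} points $x'_1,\dots,x'_{n'}$ from $A$, draw one of the
labelings $y'$ induced on them by $\C F$, with probability proportional to
$$
\theta(y')=\max\Bigl\{\exp\bigl[-\tfrac\eps2\err_A(f)\bigr]:
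f\in\C F,\ f(x'_l)=y'_l\text{ for all }l\Bigr\}.
$$
Let $f'$ be a function achieving this maximum for the labeling drawn, chosen by
a fixed rule. It is used only in the analysis.

\begin{lemma}
\label{lemRelabel}
\begin{enumerate}
\item Changing one example of $A$ changes the probability of each $y'$ by a
factor at most $e^\eps$.
\item Changing the point $x'_i$ changes the probability of each value of
$(y'_l)_{l\neq i}$ by a factor at most $4$.
\item If $e^{L'}\geq n'+1$, then with probability at least $1-e^{-L'}$,
$$
\err_A(f')\leq\min_{f\in\C F}\err_A(f)+4dL'/\eps .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each weight $\theta(y')$ and their sum change by a factor at most
$e^{\eps/2}$.

For (2), let $\bar\theta$ be defined like $\theta$, with the point $x'_i$ left
out. A labeling $\bar y$ of the other points has one or two extensions to
$x'_i$, and the largest of their weights is $\bar\theta(\bar y)$. Their total
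weight thus lies between $\bar\theta(\bar y)$ and $2\bar\theta(\bar y)$. So the
probability of $\bar y$ is within a factor $2$ of
$\bar\theta(\bar y)/\sum\bar\theta$, which does not depend on $x'_i$.

For (3), there are at most $e^{dL'}$ labelings, and each of those for which the
inequality fails has probability at most $e^{-2dL'}$.
\end{proof}

We can now describe the predictor of theorem \ref{thMain}. We will show that it
is $(2\eps,\delta)$-private, which is enough since $\eps$ can be halved. Put
$$
k=\lceil18/\eps\rceil,\qquad b=\lceil1600\,dL^2/\alpha\rceil,\qquad
n=10^{24}\,k\,b\,L^{10},
$$
where $L$ is the smallest positive integer such that
$e^L\geq\max\{10^5kn,\ 40/(\beta\delta)\}$. As $n$ grows polynomially with $L$,
we have $L=O\bigl(\log[d/(\alpha\beta\eps\delta)]\bigr)$. For $j\geq1$, let
$$
L_j=jL,\qquad b_j=j^4b,\qquad n_j=j^{14}n,
$$
and for $j\geq0$ let $m_j=2kn_{j+1}$.

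For $j\geq1$, the integers $(n_j,b_j,m_j,L_j)$ satisfy \eqref{eqCond}. Indeed
$m_j\leq2^{15}kn_j$ and $b_j/\eps\leq n_j$, so that each of $3n_j$, $m_j+1$ and
$m_j+b_j/\eps$ is at most $10^5kn_j$. The first condition then follows from
$j^{14}\leq e^{(j-1)L}$, and the second one from $n_j=10^{24}kb_jL_j^{10}$.

The training sample has size $N=N_0+m_0$, where $N_0\geq n$ will be chosen
below. Its first $N_0$ examples form a labeled family $A_0$. The labels of the
other $m_0$ examples are discarded, and their points are called the queries of
phase $0$. They receive no answer. For $j=0,1,2,\dots$, the predictor does the
following.
\begin{enumerate}
\item[(a)] It splits the $m_j$ queries of phase $j$ into $2n_{j+1}$ consecutive
blocks of size $k$, and selects one query in each block, uniformly and
independently.
\item[(b)] It relabels the first $n_{j+1}$ selected points from $A_j$. Let
$A_{j+1}$ be the resulting labeled family and $f_{j+1}$ the corresponding
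function $f'$. The sample $Z_{j+1}$ is made of $A_{j+1}$ and of the other
$n_{j+1}$ selected points.
\item[(c)] It answers the next $m_{j+1}$ queries by a phase on $Z_{j+1}$, with
parameters $(n_{j+1},b_{j+1},m_{j+1},L_{j+1})$ and fresh randomness. This is
phase $j+1$.
\end{enumerate}

We will use the composition rule in the following form. Assume that a first
variable has $(\eps_1,\delta_1)$-close distributions in the two worlds, and that
given each value of it a second variable has $(\eps_2,\delta_2)$-close
distributions. Then the distributions of the pair are
$(\eps_1+\eps_2,\delta_1+\delta_2)$-close. Indeed the conditional probabilities
$c_0$ and $c_1$ of an event satisfy $c_0\leq\min\{1,e^{\eps_2}c_1\}+\delta_2$,
and the inequality defining closeness extends to functions with values in
$[0,1]$.

\begin{lemma}
This predictor is $(2\eps,\delta)$-private.
\end{lemma}

\begin{proof}
We may again assume that the adversary is deterministic, and that it is stopped
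at the end of a phase. In the first three steps, it introduces no further
discrepancy.

\emph{Changing one item of $Z_j$, $j\geq1$.} Start the predictor at phase $j$
from two fixed samples which differ in one item. The views of phase $j$ are
$(1,2e^{-L_j})$-close, by theorem \ref{thPhase}. Given this view, the queries of
phase $j$ are fixed, and the distributions of $Z_{j+1}$ are $(\eps,0)$-close by
lemma \ref{lemRelabel}~(1). Nothing else is passed on to the later phases. So
the views from phase $j$ on are $(3/2,2e^{-L_j})$-close.

\emph{Changing one selected point.} Let $j\geq0$. Fix $A_j$, and start at step
(b) from two families of selected points which differ in position $i$. If
$i>n_{j+1}$, the labels have the same distribution, and given the labels the
two samples $Z_{j+1}$ differ in one item. If $i\leq n_{j+1}$, the distributions
of the labels other than the $i$th are $(\log4,0)$-close, by lemma
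\ref{lemRelabel}~(2). Given these labels, the two samples differ only in item
$i$, whatever its label may be in each world. As $4e^{3/2}\leq18$, the previous
step shows that in both cases the views from phase $j+1$ on are
$(\log18,2e^{-L_{j+1}})$-close.

\emph{Changing one point before the selection.} Fix $A_j$, and start at step (a)
from two families of queries which differ only in position $l_0$ of some block.
Condition on the selections made in the other blocks. Let $M_{\iota,l}$ be the
distribution of the later view in world $\iota$ when position $l$ is selected in
this block, and let $M_\iota=k^{-1}\sum_lM_{\iota,l}$. For $l\neq l_0$ we have
$M_{0,l}=M_{1,l}$. By the previous step,
$M_{0,l_0}(E)\leq18M_{1,l}(E)+2e^{-L_{j+1}}$ for every $l$ and every event $E$.
Averaging this over $l$, we get
$$
M_0(E)\leq M_1(E)+\frac{M_{0,l_0}(E)}{k}
\leq\Bigl(1+\frac{18}{k}\Bigr)M_1(E)+\frac{2e^{-L_{j+1}}}{k}.
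$$
Thus the later views are $(\eps,e^{-L_{j+1}})$-close.

\emph{Conclusion.} A discrepancy in $A_0$ gives $(\eps,0)$-close views, by lemma
\ref{lemRelabel}~(1). A discrepancy in the rest of the training sample gives
$(\eps,e^{-L})$-close views, by the third step with $j=0$.

Consider now an adversary which may introduce a discrepancy only during a given
phase $j\geq1$. Everything before this phase has the same distribution in both
worlds, and we condition on it. The views of phase $j$ are
$(\eps,2e^{-L_j})$-close, by theorem \ref{thPhase}. Given this view, the two
families of queries of phase $j$ are fixed and differ in at most one position.
By the third step, the complete views are $(2\eps,3e^{-L_j})$-close.

For a general adversary supplying equal training samples, the phase $J$ of the
discrepancy is a function of the view. The probability of $E\cap\{J=j\}$ is
unchanged if we stop the adversary as soon as it attempts a discrepancy in
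another phase. So this probability in one world is at most $e^{2\eps}$ times its
value in the other, plus $3e^{-L_j}$. On the event that there is no discrepancy,
the two distributions coincide. It remains to sum over $j$ and to note that
$\sum_{j\geq1}3e^{-jL}\leq6e^{-L}\leq\delta$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{thMain}]
Let the examples and the queries be drawn independently from $Q$ and $P$. The
selection in step (a) is independent of them, and step (b) does not use the
second half of the selected points. So each $Z_j$ is regular with target $f_j$,
and the queries of phase $j$ are independent of $(Z_j,f_j)$.

For each $j\geq1$, apply \eqref{eqPhaseAcc} to phase $j$, lemma
\ref{lemRelabel}~(3) with $L'=L_j$ to the choice of $f_j$, and corollary
\ref{corVC} with $L_j$ to the points of $A_j$. All these conclusions hold
outside an event of probability at most
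$\sum_{j\geq1}8e^{-jL}\leq16e^{-L}\leq\beta/2$. Since $A_j$ is labeled by $f_j$,
since $L_{j+1}\leq2L_j$ and since $\eps n_j\geq b_j$, we then have
$$
P(f_{j+1}\neq f_j)\leq\frac{8dL_{j+1}/\eps+12\,dL_j}{n_j}
\leq\frac{22\,dL_j}{b_j}\leq\frac{400\,dL_j^2}{b_j}.
$$
Consequently, for any round $t$ of any phase $j$,
\begin{equation}
\label{eqDrift}
R(\hat f_t)-R(f_1)\leq\sum_{i=1}^j\frac{400\,dL_i^2}{b_i}
=\frac{400\,dL^2}{b}\sum_{i=1}^j\frac1{i^2}\leq\frac\alpha2 .
\end{equation}
On the same event,
$\err_{A_0}(f_1)\leq\min_{f\in\C F}\err_{A_0}(f)+4dL/\eps$.

In the realizable case, take $N_0=n$. Corollary \ref{corVC} applied to $A_0$
shows that, outside a further event of probability at most
$e^{-L}\leq\beta/2$,
$$
R(f_1)\leq\frac{8dL/\eps+12\,dL}{n}\leq\frac\alpha2 .
$$

In the general case we use the uniform law of large numbers for VC classes
\cite{Talagrand,AB}. It states that, for some universal constant $C'$, if
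$N_0\geq C'\bigl[d+\log(\beta^{-1})\bigr]/\alpha^2$, then with probability at
least $1-\beta/2$,
$$
\sup_{f\in\C F}\bigl\lvert R(f)-\err_{A_0}(f)/N_0\bigr\rvert\leq\alpha/8 .
$$
Take for $N_0$ the smallest such integer which is at least $n$. Then
$$
R(f_1)\leq\inf_{f\in\C F}R(f)+\frac\alpha4+\frac{4dL}{\eps n}
\leq\inf_{f\in\C F}R(f)+\frac\alpha2 .
$$

In both cases \eqref{eqDrift} shows that the predictor is
$(\alpha,\beta)$-accurate. Finally $N=N_0+2kn$, and
$(2k+1)n=O(k^2bL^{10})=O\bigl(dL^{12}/(\alpha\eps^2)\bigr)$.
\end{proof}

In our example, the first phase starts from $n\approx d$ examples and answers
more queries than it has examples, and so does every later phase. The gain of
a factor $d$ over theorem \ref{thOld} comes from the factor $1/b$ in
\eqref{eqStab}, that is from the exchangeability of the query with the shadow
sample.

\end{document}
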